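# Tight Bounds for Fault-Tolerant Pairwise Reachability Preservers

Claude

*Autonomous unpublished manuscript*

## Abstract

A $k$-fault-tolerant reachability preserver for a directed graph and $p$ vertex pairs is a subgraph that, after any $k$ edge failures, connects exactly those pairs that the graph still connects. We determine the worst-case size of such preservers for every fixed $k\ge4$ and every $p$. Up to a factor $n^{o(1)}$, it is
$$\min\Big\{np,\; n^{\frac{2j}{j+1}}p^{\frac1{j+1}}\Big\},\qquad j=\lfloor k/2\rfloor .$$
In particular, the bound $n^{4/3}p^{1/3}$, previously known for two failures, holds up to logarithmic factors for five. For four and five failures it is optimal once $p\ge\sqrt n$.

For two failures the formula would give $n\sqrt p$, the known size of an optimal oracle. We show that preservers are polynomially larger whenever $p=n^\alpha$ with $0<\alpha<2$, and we prove a nearby upper bound. For $n$ pairs the exponent lies between $1.519$ and $1.536$. The previous range was $3/2$ to $5/3$.

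## 1 Introduction

Road and communication networks are often served from a sparse subnetwork that keeps only the connections in demand. Links fail, so this subnetwork should also keep a detour whenever the full network has one. The basic question is how many edges this requires.

For a single source the answer is known: Baswana, Choudhary and Roditty [BCR16] showed that $\Theta(2^kn)$ edges are needed and suffice against $k$ failures. Applying their construction to each of $p$ pairs gives $O(2^knp)$ edges. Chakraborty, Chatterjee and Choudhary [CCC22] improved this to $O(n^{4/3}p^{1/3})$ for two failures, which is the main reachability result of Chatterjee's thesis [Cha26]. For general $k$ they obtained $\widetilde O(n^{2k/(k+1)}p^{1/(k+1)})$.

Their lower bound is $\Omega(n\sqrt p)$ for every constant $k\ge2$. It was therefore unknown whether the exponent depends on $k$ at all. They also gave a dual-failure *oracle* of size $O(n\sqrt p)$, and posed the gap between oracles and preservers as an open question.

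### 1.1 Our Contribution

Graphs are simple and directed. Hidden constants may depend on $k$, and throughout $j=\lfloor k/2\rfloor$.

**Definition (FTRS).** Let $G=(V,E)$ and $\mathcal P\subseteq V\times V$. A subgraph $H$ is a *$k$-FTRS* for $\mathcal P$ if, for all $(s,t)\in\mathcal P$ and all $F\subseteq E$ with $|F|\le k$, the graph $H\setminus F$ has an $s$–$t$ path whenever $G\setminus F$ does. Let $f_k(n,p)$ be the largest size of a smallest $k$-FTRS over all instances with $n$ vertices and at most $p\le n^2$ pairs.

**Theorem 1 (Upper Bound on $k$-FTRS).** *For fixed $k\ge2$, every inclusion-minimal $k$-FTRS has*
$$O\Big(n^{\frac{2j}{j+1}}p^{\frac1{j+1}}\log n\;+\;n^{4/3}p^{1/3}\log^{4/3}n\Big)$$
*edges. Such a subgraph can be found in polynomial time by deleting redundant edges.*

**Theorem 2 (Lower Bound on $k$-FTRS).** *For fixed $k\ge4$,*
$$f_k(n,p)\ \ge\ 2^{-O(\sqrt{\log n})}\min\Big\{np,\ n^{\frac{2j}{j+1}}p^{\frac1{j+1}}\Big\}.$$
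*The same lower bound holds for the number of bits in any data structure that answers the queries $(s,t,F)$.*

For $j\ge2$ we have $n^{4/3}p^{1/3}\le n^{2j/(j+1)}p^{1/(j+1)}$. Together with the $O(np)$ bound, this gives our main result.

**Corollary 1.** *For every fixed $k\ge4$ and all $p$, we have $f_k(n,p)=n^{\pm o(1)}\min\{np,\ n^{2j/(j+1)}p^{1/(j+1)}\}$. This is also the optimal space for an oracle with unrestricted query time.*

The formula is false for two and three failures.

**Theorem 3 (Lower Bound on 2-FTRS).** *For every fixed integer $d\ge1$,*
$$f_2(n,p)=\Omega\Big(n\cdot\min\Big\{p,\ \big(p\,n^{\frac1{d+2}}\big)^{\frac d{2d+1}}\Big\}\Big).$$

For $p=n^\alpha$ with $0<\alpha<2d/(d+2)$, this is polynomially larger than $n\sqrt p$. So the gap observed in [CCC22] is real for every $0<\alpha<2$.

**Theorem 4 (Upper Bound on 2-FTRS).** *For fixed $\alpha\in[0,2]$, we have $f_2(n,n^\alpha)\le n^{1+(\sqrt{2+\alpha}-1)^2+o(1)}$.*

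This improves $n^{4/3}p^{1/3}$ for every $\alpha<2$. For $\alpha=2-\varepsilon$, Theorems 3 and 4 place the exponent of $f_2/(n\sqrt p)$ between $\varepsilon^2/64$ and $\varepsilon^2/32$, up to $O(\varepsilon^3)$. We do not determine the exact exponent for $k=2,3$. The table lists the exponents for $p=n$.

| Failures | Previous range | This paper |
|---|---|---|
| $2$ | $[3/2,\ 5/3]$ | $[1.519,\ 1.536]$ |
| $3$ | $[3/2,\ 7/4]$ | $[1.519,\ 5/3]$ |
| $k\ge4$ | $[3/2,\ 2-\frac1{k+1}]$ | exactly $2-\frac1{j+1}$ |

### 1.2 Related Works

Failure-free preservers were studied by Abboud and Bodwin [AB18] and by Bodwin, Hoppenworth and Trabelsi [BHT23], and their extremal size is open. Chakraborty and Choudhary [CC20] treated one failure. They also proved a dual-failure lower bound by placing a lattice graph between two directed paths. Section 5 builds on this idea. Such lattice graphs go back to Behrend [Beh46], Hesse [Hes03], and Coppersmith and Elkin [CE06].

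Bodwin, Grandoni, Parter and Vassilevska Williams [BGPV17] used nested paths to obtain the exponent of Theorem 2 for $S\times T$ *distance* preservers. Their argument relies on path lengths. Section 4 replaces lengths by Behrend's sphere and shares the nested paths among the pairs.

Our upper bounds use the flow augmentation of Kim, Kratsch, Pilipczuk and Wahlström [KKPW22], which has been applied to fault-tolerant oracles in [ACP+26, ASW26]. The decomposition in Section 6.1 is a simple form of the hierarchy of Hoppenworth, Saranurak and Wang [HSW25].

### 1.3 Technical Overview

Every edge of a minimal preserver lies in a small cut of some pair. We show that a constant fraction of a pair's edges have nested cuts, and we call the resulting sequence a *chain*.

Suppose the preserver has $m$ edges, and let $L\approx n^2/m$. Most edges then have access and exit paths with at most $L$ vertices. Two such paths cross all cuts between their edges. This splits a chain into $O(L)$ blocks, each with *two* failures fixed.

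After $j$ rounds there are $O(L^j)$ blocks per pair, but each may contain up to $L$ edges in series. The main step removes this last factor. Suppose the blocks of round $j-1$ are much larger than $L$. Then edges in series must often lead to the same vertices, and counting these collisions in two ways gives $m\lesssim n^{4/3}p^{1/3}$. For $j\ge2$ this is within the target bound.

For $j=1$ it is not, and edges in series really do make preservers larger. Theorem 3 exploits them. Theorem 4 limits their effect by a Behrend-type upper bound for acyclic graphs.

### 1.4 Organization

Section 2 constructs and splits the chains. Sections 3 to 6 prove Theorems 1 to 4 in order. Section 7 lists open problems.

## 2 Chains of Cuts

We use two published results.

**Theorem 2.1 ([BCR16]).** *For every digraph and vertex $y$ there is a $k$-FTRS for $\{y\}\times V$ with all in-degrees at most $2^k$. Symmetrically, there is one for $V\times\{y\}$ with all out-degrees at most $2^k$.*

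**Theorem 2.2 ([KKPW22]).** *Given a digraph $H$, vertices $s,t$ and an integer $\kappa$, one can add a random set of infinite-capacity arcs so that the resulting graph $H^+$ has the following property. Each inclusion-minimal $s$–$t$ edge cut of $H$ with at most $\kappa$ edges is a minimum $s$–$t$ cut of $H^+$ with probability $2^{-O(\kappa^4\log\kappa)}$.*

Fix an inclusion-minimal $k$-FTRS $H$, and let $\partial A$ be the set of its edges leaving $A\subseteq V$. A *witness* for an edge $e=(u,v)$ and a pair $(s,t)$ is a set $A$ with $|\partial A|\le k+1$ such that $H$ has

- an $s$–$u$ path $Q^-_e$ inside $A$, and
- a $v$–$t$ path $Q^+_e$ outside $A$.

Every edge has a witness for some pair. Indeed, by minimality there are $(s,t)$ and $F$ such that $t$ is reachable from $s$ in $H\setminus F$ but not in $H\setminus(F\cup\{e\})$. The set reachable from $s$ in the latter graph is a witness.

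### 2.1 Finding a chain

**Lemma 2.3.** *Suppose all edges of $E'$ have witnesses for $(s,t)$. Then there are $M=\Omega(|E'|)$ edges $e_1,\dots,e_M\in E'$ with witnesses $A_1\subset\dots\subset A_M$ such that, for $i<i'$, the head of $e_i$ is in $A_{i'}$ and the tail of $e_{i'}$ is not in $A_i$.*

*Proof.* For $e\in E'$ with witness $A$, choose a minimal $s$–$t$ cut $Z\subseteq\partial A$. It contains $e$, since the path $Q_e^-\,e\,Q_e^+$ meets $\partial A$ only in $e$. If $Z$ is a minimum cut of $H^+$, the set reachable from $s$ in $H^+\setminus Z$ is again a witness for $e$.

Call the source side of a minimum cut of $H^+$ *tight*. By Theorem 2.2 we can fix $H^+$ so that $\Omega(|E'|)$ edges have tight witnesses. Fix a maximum flow $P_1,\dots,P_\mu$ in $H^+$, where $\mu\le k+1$. After losing a factor $\mu$, assume that all these edges lie on $P_1$.

A tight set $A$ has exactly one leaving edge on each $P_r$, and no other leaving edge. Let $\mathrm{pos}_r(A)$ be the position of this edge on $P_r$. A walk inside $A$ uses, from each $P_r$, only edges before $\mathrm{pos}_r(A)$. Conversely, a walk from $s$ with this property stays inside $A$.

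Give each edge $e$ an inclusion-minimal tight witness $A_e$. Tight sets are closed under intersection, so:

$(\ast)$ If $H$ has a walk from $s$ to the tail of $e$ inside $A_e\cap A_{e'}$, then $A_e\subseteq A_{e'}$.

We claim that the sets $A_e$ contain no large antichain. Suppose they do. Applying the Erdős–Szekeres theorem $\mu$ times gives incomparable sets $A^1,\dots,A^N$ along which every $\mathrm{pos}_r$ is monotone, with $N$ a large constant.

The set $Z^*=\partial A^1\cup\partial A^N$ has at most $2k+2$ edges. So there are $a<b$ such that the paths $Q^-$ belonging to $A^a$ and $A^b$ use the same sequence of edges of $Z^*$. Cut both paths at these edges into corresponding pieces.

Each piece starts at $s$ or at the head of some $g\in Z^*$. Suppose $g\in\partial A^1$ lies on $P_r$. Since $g$ is used inside $A^a$, we have $\mathrm{pos}_r(A^1)<\mathrm{pos}_r(A^a)$. Thus $\mathrm{pos}_r$ is non-decreasing, and the head of $g$ is in $A^N$. Symmetrically, if $g\in\partial A^N$, its head is in $A^1$.

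No piece contains an edge of $Z^*$. Hence two corresponding pieces both lie in $A^N$ or both lie in $A^1$. In the first case choose the piece from the path of $A^a$, and in the second the piece from the path of $A^b$. By monotonicity,
$$\min\{\mathrm{pos}_r(A^a),\mathrm{pos}_r(A^N)\}\le\mathrm{pos}_r(A^b),\qquad \min\{\mathrm{pos}_r(A^1),\mathrm{pos}_r(A^b)\}\le\mathrm{pos}_r(A^a).$$
So the chosen pieces, joined by the common edges of $Z^*$, form a walk from $s$ inside $A^a\cap A^b$. This walk ends at the tail of one of the two edges. By $(\ast)$ the two sets are comparable, a contradiction.

Dilworth's theorem now gives $\Omega(|E'|)$ nested witnesses. Their order agrees with the order of their edges on $P_1$, which gives the statement about heads and tails. ∎

Assign each edge of $H$ to a pair for which it has a witness, and apply Lemma 2.3 to every pair. This gives at most $p$ *chains* with $m_1=\Omega(|E(H)|)$ edges in total. Within a chain, all tails are distinct and all heads are distinct.

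For a chain edge $e$, write $A_e$ for its witness. Let $Y_e$ be the set of vertices reachable from the head of $e$ by a path outside $A_e$. Let $X_e$ be the set of vertices that reach the tail of $e$ by a path inside $A_e$.

Reversing all edges, reversing the chains and complementing the witnesses exchanges $X$ with $Y$, and $Q^-$ with $Q^+$. So each statement below has a mirror image.

**Lemma 2.4.** *Let $K=(k+1)2^k$.*

*(a) For all vertices $u,y$, at most $2^k$ chain edges $e$ with tail $u$ have $y\in Y_e$.*

*(b) If $u\in A$ and $|\partial A|\le k+1$, then at most $K$ chain edges $e$ with tail $u$ have $Y_e\not\subseteq A$.*

*Proof.* (a) After $\partial A_e\setminus\{e\}$ fails, $u$ reaches $y$, and only through $e$. So $e$ belongs to every $k$-FTRS of $H$ for $V\times\{y\}$. Apply Theorem 2.1.

(b) If $Y_e\not\subseteq A$, then $Y_e$ contains the head of an edge of $\partial A$. Apply (a) to each such head. ∎

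By (a) and its mirror image, $\sum_e|Y_e|$ and $\sum_e|X_e|$ are at most $2^kn^2$. Put $L=\lceil2^{k+2}n^2/m_1\rceil$, and remove from the chains every edge with $|X_e|>L$ or $|Y_e|>L$. Let $m\ge m_1/2$ be the number of remaining edges. Then
$$m=\Omega(|E(H)|),\qquad L=\Theta(n^2/m),$$
and every remaining path $Q_e^\pm$ has at most $L$ vertices.

### 2.2 Splitting a chain

For edges $a<b$ of a chain, write $a\Rightarrow b$ if there is a path from the head of $a$ to the tail of $b$ inside $A_b\setminus A_a$. In that case the head of $a$ is in $X_b$ and the tail of $b$ is in $Y_a$.

For $a<e<b$, let $f^+(a,e)$ be the first edge of $Q_a^+$ in $\partial A_e$. Let $f^-(b,e)$ be the last edge of $Q_b^-$ in $\partial A_e$. Both exist, and $f^+(a,e)\notin\partial A_a$ and $f^-(b,e)\notin\partial A_b$.

The part of $Q_a^+$ before $f^+(a,e)$ lies in $A_e\setminus A_a$. The part of $Q_b^-$ after $f^-(b,e)$ lies in $A_b\setminus A_e$. Therefore:

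- if $f^+(a,e)=e$, then $a\Rightarrow e$;
- if $f^-(b,e)=e$, then $e\Rightarrow b$;
- if $f^+(a,e)=f^-(b,e)$, then $a\Rightarrow b$.

A *block of depth $q$* is a subset $J$ of a chain such that the cuts $\partial A_e$, $e\in J$, have at least $2q$ common edges. A whole chain is a block of depth $0$.

**Lemma 2.5.** *After discarding at most $L+2$ edges, a block $J$ of depth $q$ can be divided into intervals that are blocks of depth $q+1$. If anything remains, the number of intervals is at most*
$$|V(Q_a^+)\cap A_b|+|V(Q_b^-)\setminus A_a|\le2L$$
*for some $a<b$ in $J$.*

*Proof.* If $|J|\le L+2$, discard everything. Otherwise let $b$ be the last edge of $J$. Since $|X_b|\le L$, one of the first $L+1$ edges, say $a$, has $a\not\Rightarrow b$. Discard $b$ and all edges up to and including $a$.

As $e$ runs through the remaining edges, $A_e$ grows. So $f^+(a,e)$ and $f^-(b,e)$ move monotonically along their paths. The tail of the former is in $V(Q_a^+)\cap A_b$, and the head of the latter is in $V(Q_b^-)\setminus A_a$. This bounds the number of intervals on which both are constant.

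The two edges are distinct because $a\not\Rightarrow b$. Neither is common to all cuts of $J$. Hence each interval has two new common edges. ∎

**Lemma 2.6.** *Among any three edges of a block of depth $j$, two are related by $\Rightarrow$.*

*Proof.* Let $a<e<b$. At least $2j\ge k-1$ edges of $\partial A_e$ are common to the block. Since $e\notin\partial A_a$, the non-common edges of $\partial A_e$ are $e$ and at most one other. Both $f^+(a,e)$ and $f^-(b,e)$ are non-common. So one of them equals $e$, or they coincide. ∎

## 3 Upper Bound for Any Number of Failures

In this section we prove Theorem 1. It suffices to bound $m$. Let $B=\lceil CL\log^2n\rceil$ for a large constant $C$.

**Forming pieces.** Apply Lemma 2.5 for $j-1$ rounds. Each chain yields at most $(2L)^{j-1}$ intervals that are blocks of depth $j-1$. Cut each of these into *pieces* of exactly $B$ consecutive edges, and discard the remainder.

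In total $O(pL^{j-1}B)$ edges are discarded. If this is at least $m/2$, then $m=O(p(n^2/m)^j\log^2n)$, which gives the first term of Theorem 1. So assume that the pieces contain at least $m/2$ edges. There are at most $m/B$ pieces.

**Forming lines.** For an edge $e$ in a piece with first edge $e_0$ and last edge $e_1$, put
$$Z_e=V(Q_e^+)\cap A_{e_1},\qquad Z'_e=V(Q_e^-)\setminus A_{e_0}.$$
At least one of these sets is nonempty. We have $Z_e\subseteq A_{e_1}\setminus A_{e_0}$, and these differences are disjoint for distinct pieces of a chain. Therefore:

$(\dagger)$ A vertex lies in $Z_e$ for at most $B$ edges $e$ of any one chain.

By the pigeonhole principle and the mirror symmetry, we may assume that for some integer $r\ge1$, there are $\Omega(m/\log n)$ edges with $r\le|Z_e|<2r$ and $|Z'_e|<2r$. Keep only these edges, and apply Lemma 2.5 to what is left of each piece. This discards at most $(L+2)m/B=o(m/\log n)$ edges. It divides each piece into at most $4r$ blocks of depth $j$, which we call *lines*.

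We now have a set $E^\circ$ of $m^\circ=\Omega(m/\log n)$ edges, partitioned into at most $4rm/B$ lines. Shrink every $Z_e$ to exactly $r$ vertices. We may assume $m^\circ\ge2Kn$, since otherwise $m=O(n\log n)$.

**Collisions.** For $e'\in E^\circ$ define
$$S(e')=\bigcup\big\{Z_e:\ e\in E^\circ\text{ has the same tail as }e',\text{ and }Y_{e'}\subseteq A_e\big\}.$$
A *collision* is a triple $(e',e'',z)$ such that $e'$ and $e''$ lie on one line, $e'\Rightarrow e''$, and $z\in S(e')\cap S(e'')$.

**Claim 3.1.** *There are $\Omega\big(rBm^3/(n^3\log^4n)\big)$ collisions.*

*Proof.* Let $\deg(u)$ be the out-degree of $u$ in $E^\circ$. By Lemma 2.4(b), each $e$ with tail $u$ contributes $Z_e$ to at least $\deg(u)-K$ sets $S(e')$. By Lemma 2.4(a), a vertex lies in $Z_e\subseteq Y_e$ for at most $2^k$ edges with tail $u$. Hence
$$N:=\sum_{e'}|S(e')|\ \ge\ \frac r{2^k}\sum_u\deg(u)\big(\deg(u)-K\big)\ \ge\ \frac{r\,(m^\circ)^2}{2^{k+1}n}.$$

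For a line $\pi$ and a vertex $z$, let $w(\pi,z)$ be the number of $e'\in\pi$ with $z\in S(e')$. These numbers sum to $N$, and there are at most $N_0=4rmn/B$ of them. Since $N/N_0=\Omega(B/(L\log^2n))$, we have $N\ge4N_0$ when $C$ is large.

By Lemma 2.6, the unrelated pairs on a line form a triangle-free graph. By Mantel's theorem, any $w$ edges of a line contain at least $w^2/4-w/2$ related pairs. Cauchy–Schwarz then gives at least
$$\frac{N^2}{4N_0}-\frac N2\ \ge\ \frac{N^2}{8N_0}$$
collisions, which is the claimed bound. ∎

**Claim 3.2.** *There are $O(pnrB)$ collisions.*

*Proof.* Given a collision, let $u$ be the tail of $e''$. Since $z\in S(e')$, there is an edge $e$ with the same tail as $e'$ such that $z\in Z_e$ and $Y_{e'}\subseteq A_e$. Since $z\in S(e'')$, there is an edge $g$ with tail $u$ and $z\in Z_g$. We recover the collision by the following choices.

1. Choose the chain of $e$ and the vertex $u$, in at most $pn$ ways. Let $A$ be the smallest witness of that chain containing $u$.
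2. Choose $g$. We have $u\in Y_{e'}\subseteq A_e$, so $A\subseteq A_e$. Since $z\notin A_e$, we get $z\in Y_g\setminus A$. By Lemma 2.4(b) there are at most $K$ choices.
3. Choose $z\in Z_g$, in $r$ ways.
4. Choose $e$, in at most $B$ ways by $(\dagger)$.
5. Choose $e'$. Its tail is known and $u\in Y_{e'}$, so Lemma 2.4(a) leaves at most $2^k$ choices.

Finally, $e''$ is the unique edge with tail $u$ on the line of $e'$. ∎

The two claims give $m^3=O(pn^4\log^4n)$, which is the second term of Theorem 1. Whether an edge is redundant can be tested by trying all $n^{O(k)}$ failure sets. This completes the proof of Theorem 1. ∎

## 4 A Matching Lower Bound

In this section we prove Theorem 2. Let $q,d,Q\ge1$ be integers, let $g=q^d$, and let $h\ge g$ be an integer.

Choose a set $S\subseteq[q]^d$ of at least $g/(dq^2)$ vectors of equal Euclidean length. For $v\in S$, order $\mathbb Z^d$ by $\langle v,\cdot\rangle$, breaking ties lexicographically. This order $\prec_v$ is invariant under translation, and
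$$x+v'\prec_v x+v\qquad\text{for all }v'\in S\setminus\{v\}.\tag{1}$$

**Construction.** For $i=1,\dots,j$, the *left vertices of level $i$* are the tuples
$$(a;\ x_1,\dots,x_i;\ v_i,\dots,v_{j-1}),$$
where $a\in[Q]$, the vectors $x_1,\dots,x_{j-1}$ lie in $[q]^d$, $x_j\in[h]$, and each $v_r$ lies in $S$.

1. Level-$i$ vertices that differ only in $x_i$ form a directed path, called a *rail*. It increases in $\prec_{v_i}$ for $i<j$, and in the usual order for $i=j$.
2. For $i<j$, the vertex above has an edge to the first vertex of the rail $(a;x_1,\dots,x_i,\cdot\,;v_{i+1},\dots,v_{j-1})$.
3. The *right* vertices and rails are defined in the same way, with $[2q]^d$ in place of $[q]^d$. Their edges between levels go from the last vertex of a level-$(i+1)$ rail to the corresponding level-$i$ vertices.
4. For all $a,b\in[Q]$, all $x=(x_1,\dots,x_j)$ and all $v=(v_1,\dots,v_{j-1},0)$, add a *middle edge* from the left vertex $(a;x)$ to the right vertex $(b;x+v)$.
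5. For all $a,b,v$, add a pair $(s,t)$. Here $s$ is the first vertex of the left level-1 rail $(a;\cdot\,;v_1,\dots,v_{j-1})$, and $t$ is the last vertex of the right level-1 rail $(b;\cdot\,;v_1,\dots,v_{j-1})$.

**Every middle edge is needed.** Fix the middle edge given by $a,b,x,v$, and take the pair of $a,b,v$. At each level $i$, fail two rail edges if they exist:

- the one leaving the left vertex $(a;x_1,\dots,x_i;v_i,\dots,v_{j-1})$;
- the one entering the right vertex $(b;x_1+v_1,\dots,x_i+v_i;v_i,\dots,v_{j-1})$.

These are at most $2j\le k$ failures.

Order the tuples lexicographically, using $\prec_{v_i}$ in coordinate $i<j$. Then $s$ reaches a left vertex $(a;x')$ exactly when $x'\preceq x$. A right vertex $(b;y')$ reaches $t$ exactly when $y'\succeq x+v$.

By (1), a middle edge from $x'\preceq x$ to $x'+v'$ satisfies $x'+v'\preceq x'+v\preceq x+v$, with equality only if $x'=x$ and $v'=v$. So $t$ is reachable from $s$, and only through the chosen edge.

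The same query detects whether this edge is present after an arbitrary set of middle edges has been deleted. So a data structure needs one bit per middle edge.

**Size of the graph.** There are at most $2j\,2^{dj}Qg^{j-1}h$ vertices and at most $Q^2g^{j-1}$ pairs. There are exactly $Q^2g^{j-1}|S|^{j-1}h$ middle edges.

Put $d=\lceil\sqrt{\log n}\rceil$ and $n_0=n/(2j\,2^{dj})$. We may assume $p\le n_0^2$. For a target $1\le g_0\le n$, take $q=\lfloor g_0^{1/d}\rfloor$. Then $g\le g_0$, and both $g$ and $|S|$ are at least $2^{-O(\sqrt{\log n})}g_0$.

- If $p\le n_0^{(j-1)/j}$, take $Q=1$, $g_0=p^{1/(j-1)}$ and $h=\lfloor n_0/p\rfloor$. There are $2^{-O(\sqrt{\log n})}np$ middle edges.
- Otherwise take $g_0=(n_0^2/p)^{1/(j+1)}$, $h=\lfloor g_0\rfloor$ and $Q=\lfloor n_0/g_0^j\rfloor\ge1$. There are $2^{-O(\sqrt{\log n})}n^2/g_0$ middle edges.

In both cases $h\ge g$, and there are at most $n$ vertices and $p$ pairs. This proves Theorem 2. ∎

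## 5 Lower Bound for Dual Failures

In this section we prove Theorem 3. Hidden constants may depend on $d$. Take positive integers $R$, $\ell\le R^d$ and $T\ge\ell R^2$. Put
$$W=4\lceil\ell^{1+1/d}\rceil,\qquad C=\lceil\ell R/W\rceil .$$
Then $W\ge4\ell$, $C\le R$ and $CW=\Theta(\ell R)$.

**Construction.** Left vertices have the form $(a,z,o)$, middle vertices $(i,y,z)$, and right vertices $(b,z,o)$. We call $z$ the *height* and $o\in[W/4]^d$ the *offset*. An edge of *direction* $u$ has one of three forms:

- left to middle: $(a,z,o)\to\big(0,\ W(a+u)+o,\ z-W|u|^2-2\langle u,o\rangle\big)$;
- middle to middle: $(i,y,z)\to(i+1,\ y+u,\ z-|u|^2)$, for $0\le i<\ell$;
- middle to right: $\big(\ell,\ Wb-(W-\ell)u+o,\ z\big)\to\big(b,\ z-(W-\ell)|u|^2+2\langle u,o\rangle,\ o\big)$.

For $u\in[R]^d$, $c\in[C]^d$, $o\in[W/4]^d$ and $h\in[T]$, put $a=c-u$, $b=c+u$ and $z=h+W|a|^2$. The *rung* with these parameters is the path of direction $u$ from the left vertex $(a,z,o)$ to the right vertex $(b,z-2W|u|^2,o)$.

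Take the union of all rungs. Join the left vertices with the same $a$ into a rail, in increasing lexicographic order of $(z,o)$. Do the same for the right vertices with the same $b$. For each $(c,u)$, add the pair formed by the first vertex of left rail $c-u$ and the last vertex of right rail $c+u$.

**Claim 5.1.** *Let $b-a=2u$. A path without rail edges from $(a,z,o)$ to $(b,z',o')$ has $z'\le z-2W|u|^2$. Equality holds only if all its edges have direction $u$ and $o'=o$.*

*Proof.* Let the directions be $u+\epsilon_0,\dots,u+\epsilon_{\ell+1}$. Comparing positions gives
$$W\epsilon_0+\sum_{i=1}^\ell\epsilon_i+(W-\ell)\epsilon_{\ell+1}+o-o'=0.$$
So the terms linear in $u$ cancel in the total loss of height, and
$$z-z'-2W|u|^2=\big(W|\epsilon_0|^2+2\langle\epsilon_0,o\rangle\big)+\sum_{i=1}^\ell|\epsilon_i|^2+\big((W-\ell)|\epsilon_{\ell+1}|^2-2\langle\epsilon_{\ell+1},o'\rangle\big).$$
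For an integer vector $\epsilon$ and an offset $o$, we have $|2\langle\epsilon,o\rangle|\le\frac W2|\epsilon|^2$. Hence the right side is positive unless every $\epsilon_i$ is zero, in which case $o=o'$. ∎

**Every rung is needed.** Given a rung starting at $(a,z,o)$, take the pair of its $(c,u)$. Fail the rail edge leaving the rung's left vertex and the rail edge entering its right vertex.

A surviving path leaves the left rail at some $(z_1,o_1)\le(z,o)$. It enters the right rail at some $(z_2,o_2)\ge(z-2W|u|^2,o)$. Claim 5.1 forces $z_1=z$ and $o_1=o_2=o$. So the path follows the rung.

**Size of the graph.** Each rail carries $O(T)$ heights. On the left this is immediate. On the right, the height is $h+2W|c|^2-W|b|^2$, and $W|c|^2=O(\ell R^2)$. So the rails have $O(R^dW^dT)=O(\ell^{d+1}R^dT)$ vertices.

Middle positions have coordinates $O(\ell R)$. Middle heights have absolute value $O(T)$, because $W(|a|^2-|u|^2)=W\langle c,c-2u\rangle=O(\ell R^2)$. So there are also $O(\ell^{d+1}R^dT)$ middle vertices. There are $C^dR^d=O(R^{2d}/\ell)$ pairs.

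A middle edge determines $u$, then $Wc+o$, and then $h$. So no middle edge lies on two rungs, and $\Omega(\ell^{d+1}R^{2d}T)$ edges are needed.

Let $D$ be the minimum in Theorem 3. If $D<\sqrt p$, the theorem follows from the $\Omega(n\sqrt p)$ bound of [CCC22]. Otherwise take $R=\lceil D^{1/d}\rceil$ and $\ell=\lceil D^2/p\rceil\le R^d$. The definition of $D$ gives $(\ell R)^{d+2}=O(n)$. So we can choose $T\ge\ell R^2$ with $\ell^{d+1}R^dT=\Theta(n)$.

The instance has $O(n)$ vertices and $O(p)$ pairs, and it needs $\Omega(nD)$ edges. Rescaling $n$ and $p$ by constants proves Theorem 3. ∎

## 6 Upper Bound for Dual Failures

In this section we prove Theorem 4. Let $\rho(n,P)$ be the maximum size of an inclusion-minimal failure-free preserver of an acyclic graph with at most $n$ vertices and $P$ pairs. We need two lemmas.

**Lemma 6.1.** *Consider $P$ triples $(s,t,F)$ such that $|F|\le2$ and $t$ is reachable from $s$ in $H\setminus F$. All these reachabilities hold in some subgraph of $H$ whose number of edges is*
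$$O\big(n\log n+P\log^2n+\rho(n,O(P\log n))\log n\big).$$

**Lemma 6.2.** *Let $\lambda,\delta>0$. If $\rho(n,n^{1+\delta-\lambda+o(1)})\ge n^{1+\delta-o(1)}$ for infinitely many $n$, then $\sqrt\lambda+\sqrt\delta\le1$.*

*Proof of Theorem 4.* Consider minimal 2-FTRSs with $p\le n^\alpha$ and $m=n^{1+\delta+o(1)}$. Since $\alpha/2\le(\sqrt{2+\alpha}-1)^2$, we may assume $\lambda:=2\delta-\alpha>0$.

Apply Lemma 2.5 once to each chain. This discards $O(pL)$ edges and leaves at most $2pL\le n^{1+\delta-\lambda+o(1)}$ blocks of depth 1.

In a block with at least two edges, every cut $\partial A_e$ consists of $e$ and the same two edges $F$. So $t$ is reachable from $s$ in $H\setminus F$, and every such path uses the whole block. For a block $\{e\}$, the same holds with $F=\partial A_e\setminus\{e\}$.

The subgraph of Lemma 6.1 for these triples must therefore contain $m-O(pL)$ edges. Lemma 6.2 gives $\sqrt{2\delta-\alpha}+\sqrt\delta\le1$. This is equivalent to $\delta\le(\sqrt{2+\alpha}-1)^2$. ∎

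### 6.1 Reduction to acyclic graphs

*Proof of Lemma 6.1.* Let $V_0=V$. In each strong component $C$ of $H[V_i]$, choose a smallest set $U_C$ such that every strong component of $H[C\setminus U_C]$ has at most $|C|/2$ vertices. Remove all these sets to obtain $V_{i+1}$. There are $O(\log n)$ levels.

**Stray vertices.** Suppose $C$ is divided into two sides, with at most two edges from the first side to the second. Then a side with at most $|C|/2$ vertices contains at most two vertices of $U_C$. Otherwise, replacing them by the tails of those edges would give a smaller valid set.

Apply this to the prefixes of a topological order of the strong components of $H[C]\setminus F$. It follows that one *main* component contains all but at most four vertices of $U_C$. Call the exceptions *stray*. If $H[C]$ contains no edge of $F$, the main component is $C$ itself. So each triple has $O(\log n)$ stray vertices over all levels.

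**Backbone.** In each $C$ choose $\min\{5,|U_C|\}$ roots in $U_C$. Keep the two 2-FTRSs of $H[C]$ that Theorem 2.1 gives for each root. This *backbone* has $O(n\log n)$ edges.

If a path in $H[C]\setminus F$ meets a non-stray vertex of $U_C$, then the main component contains a root. So the path can be replaced by a walk through this root in the backbone that avoids $F$.

**Handling a triple.** Take an $s$–$t$ path in $H\setminus F$, and keep its edges at stray vertices. This leaves $O(\log n)$ subpaths without stray vertices. We process each of them, starting at level 0.

A subpath at level $i$ lies in $V_i$, and it induces a path in the acyclic graph $D_i$ of strong components of $H[V_i]$. Mark the at most two nodes of $D_i$ that contain the tail of an edge of $F$.

For each marked node $x$, the nodes of the path that reach $x$ form a prefix. Cut the path after this prefix, and also just before $x$ if $x$ lies on it. Keep the at most four edges at which we cut. Each resulting part is of one of two kinds.

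- No path of $D_i$ between its ends contains a marked node. Add its ends as a pair in $D_i$. Any path for this pair, completed by the backbone inside its components, avoids $F$.
- It is a single marked component $C$. If it meets $U_C$, use the backbone. Otherwise it lies in $V_{i+1}$, and we process it at level $i+1$.

The parts of one subpath that are passed to level $i+1$ lie in distinct marked components, so there are at most two. Thus a triple contributes $O(\log n)$ pairs and kept edges per level. Add a minimal preserver of each $D_i$, with one edge of $H$ representing each of its edges. ∎

### 6.2 A Behrend-type bound

In a finite partially ordered set $V$, write $[u,z]=\{v:u\le v\le z\}$. A *route system* on $V$ is a family of totally ordered subsets, called *routes*, with the following property.

**(U)** For all $u,y\in V$, at most one route $\pi$ has $u\in\pi$ and $y\in[u^+,\mathrm{last}(\pi)]$, where $u^+$ is the successor of $u$ on $\pi$.

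The *size* of the system is $\sum_\pi|\pi|$, and its *average degree* is the size divided by $|V|$. Property (U) survives restricting $V$, cutting routes, and deleting elements or routes. It also implies
$$\sum_\pi\ \sum_{u\in\pi\setminus\{\mathrm{last}(\pi)\}}\big|[u^+,\mathrm{last}(\pi)]\big|\le|V|^2.\tag{2}$$

A minimal preserver of an acyclic graph gives a route system of the same size, ordered by reachability. Assign each edge to a pair all of whose paths use it, and let the tails of the edges of a pair form its route. If $y\in[u^+,\mathrm{last}(\pi)]$, every $u$–$y$ path extends to a path for that pair. So it begins with the assigned edge, which proves (U).

**Claim 6.3.** *Consider a route system on at most $n$ vertices with average degree at least $D$ and routes of length at least $\ell\ge\log^2n$. Suppose each vertex has at most $\Delta$ vertices above it. Then there is a route system on at most $\Delta$ vertices with average degree $\Omega(D/\log^2n)$ and routes of length $\Omega(\ell/\log n)$.*

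*Proof.* Let $T=\lfloor\log_2n\rfloor+2$, $w=\lfloor\ell/T\rfloor$ and $D'=D/(8T^2)$. Cut the routes into at least $D|V|/(2Tw)$ routes, each made of $T$ consecutive *windows* of $w$ elements. Apply two cleaning rules as long as possible.

- If a vertex lies in window $t$ of fewer than $D'$ routes, remove it from those windows.
- If a window has fewer than $w/2$ elements, delete its route.

The first rule removes at most $|V|TD'$ elements. So at most $D|V|/(4Tw)$ routes are deleted, and some route survives.

Let $N_1$ consist of one vertex from a surviving first window. Let $N_{t+1}$ be the union of the windows $t+1$ of the routes whose window $t$ meets $N_t$. Each $N_t$ lies above the starting vertex, so $|N_t|\le\Delta$.

Since $2^{T-1}>n$, some $t<T$ has $|N_{t+1}|\le2|N_t|$. At least $D'|N_t|/w$ routes contribute to $N_{t+1}$. Their windows $t+1$ form a system on $N_{t+1}$ with average degree at least $D'/4$. ∎

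*Proof of Lemma 6.2.* Call $(\lambda,\delta)$, with $\lambda,\delta\ge0$, *feasible* if there are route systems on $n\to\infty$ vertices with size at least $n^{1+\delta-o(1)}$ and routes of length at least $\max\{2,n^{\lambda-o(1)}\}$. Under the hypothesis of the lemma, discarding short routes shows that $(\lambda,\delta)$ is feasible.

The feasible set is closed by a diagonal argument, and it lies in $[0,1]^2$ by (2). From now on let $(\lambda,\delta)$ be a feasible point maximizing $\gamma=\sqrt\lambda+\sqrt\delta$. Suppose that $\gamma>1$. Then $\lambda,\delta>0$. Put
$$\Phi(\lambda',\delta')=\frac{(\sqrt{\lambda'}+\sqrt{\delta'})^2}{\gamma^2}.$$
We have $\Phi(\lambda,\delta)=1$. The partial derivatives at this point are $a=1/(\gamma\sqrt\lambda)$ and $b=1/(\gamma\sqrt\delta)$, so
$$\frac1a+\frac1b=\gamma^2>1.\tag{3}$$

Claim 6.3 and the maximality of $\gamma$ give the following, for $\lambda',\delta'>0$.

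**(E)** In systems on at most $n$ vertices with routes of length at least $n^{\lambda'-o(1)}$ and average degree at least $n^{\delta'-o(1)}$, some vertex has at least $n^{\Phi(\lambda',\delta')-o(1)}$ vertices above it.

Indeed, if Claim 6.3 produces systems on $n^{\nu+o(1)}$ vertices, then $(\lambda'/\nu,\delta'/\nu)$ is feasible. Hence $\nu\ge\Phi(\lambda',\delta')$.

Take systems realizing $(\lambda,\delta)$. Cut the routes to a common length and discard surplus routes. Then apply the cleaning rules with a single window, and drop unused vertices. We may thus assume that:

- there are $n^{1+\delta-\lambda+o(1)}$ routes;
- their lengths are $n^{\lambda+o(1)}$ and within a factor 2 of each other;
- every vertex lies on at least $n^{\delta-o(1)}$ routes.

Fix a small $\sigma>0$ and put $T=\lceil\sigma^{-2}\rceil$. Constants in $O(\sigma)$ and $O(\sigma^2)$ depend only on $\lambda,\delta$, and we pass to subsequences freely. For a vertex $z$ define
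$$W_z(\Delta)=\{u\le z:\ |[u,z]|\le\Delta\}.$$
Within $W_z(\Delta)$, each vertex has at most $\Delta$ vertices above it. We will find one such set that violates (E).

**Step 1: most routes are good.** Let $\psi(v)$ be the number of vertices below $v$. Divide $V$ into at most $n^\sigma+1$ *slabs* according to $\lfloor\psi(v)/n^{1-\sigma}\rfloor$. Call $y$ *rich* if at least $\Delta_0=n^{1-(a+1)\sigma}$ vertices of its slab lie above it.

Suppose more than $1/100$ of the size comes from non-rich vertices. Restrict the routes to these vertices and divide them by slab. At least half of this size lies in parts of length at least $n^{\lambda-\sigma-o(1)}$. In some slab, these parts have average degree at least $n^{\delta-o(1)}$. Since $\Phi(\lambda-\sigma,\delta)=1-a\sigma-O(\sigma^2)$, property (E) gives a rich vertex among them, a contradiction.

By (2), the interval spanned by the second half of a route has average size at most $n^{1-\delta+o(1)}$. So at least half of the routes are *good*: this interval has at most $n^{1-\sigma}$ vertices, and the last quarter of the route contains a rich vertex.

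**Step 2: a long segment lies in many sets $W_z$.** On a good route, let $y$ be this rich vertex. Choose $x_0<\dots<x_{T+1}$ in the third quarter, with $n^{\lambda-o(1)}$ elements between consecutive ones.

Let $z\ge y$ lie in the slab of $y$. At most $n^{1-\sigma}$ vertices are below $z$ but not below $y$. Hence
$$|[x_0,z]|\le|[x_0,y]|+n^{1-\sigma}\le2n^{1-\sigma}.$$

We claim that there are $t\le T$ and $\Delta\in[\Delta_0,2n^{1-\sigma}]$ such that the segment from $x_t$ to $x_{t+1}$ lies in $W_{z'}(\Delta)$ for at least $\Delta n^{-1/T}$ vertices $z'$.

If $|[x_T,z]|\le\Delta_0$ for all $z$ as above, take $t=T$ and $\Delta=\Delta_0$, and use that $y$ is rich.

Otherwise fix such a $z$ with $|[x_T,z]|>\Delta_0$. The sizes $|[x_t,z]|$ are non-increasing in $t$. So some $t<T$ has
$$|[x_{t+1},z]|\ge n^{-1/T}\,|[x_t,z]|.$$
Take $\Delta=|[x_t,z]|$. Every $z'\in[x_{t+1},z]$ works, because $[u,z']\subseteq[x_t,z]$ for each $u$ in the segment. This proves the claim.

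Round $\Delta$ up to a power of two. An $n^{-o(1)}$ fraction of the routes then share a value $\Delta=n^{1-\epsilon+o(1)}$, with $\sigma\le\epsilon\le(a+1)\sigma$. Averaging over the at most $n$ vertices, we find $z$ such that $W=W_z(\Delta)$ contains segments of length $n^{\lambda-o(1)}$ and total size at least
$$n^{1+\delta-\epsilon-\sigma^2-o(1)}.\tag{4}$$

**Step 3: $W$ is small.** Write $|W|=n^{1-\phi+o(1)}$. We claim that $\phi\ge\epsilon/a-O(\sigma^2)$, and we may assume $\phi\le\epsilon/a$.

Restrict all routes to $W$. They have total size at least $n^{1-\phi+\delta-o(1)}$, and there are at most $n^{1+\delta-\lambda+o(1)}$ of them. So half of this size lies in routes of length at least $n^{\lambda-\phi-o(1)}$. By (E),
$$1-\epsilon\ge\Phi(\lambda-\phi,\delta)=1-a\phi-O(\sigma^2),$$
which proves the claim.

**Step 4: contradiction.** By (4) and Step 3, the long segments form a system on $W$ with average degree at least $n^{\delta-\epsilon(1-1/a)-O(\sigma^2)}$. Applying (E) once more gives
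$$1-\epsilon\ \ge\ 1-b\epsilon(1-1/a)-O(\sigma^2).$$
Since $\epsilon\ge\sigma$, this yields $1/a+1/b\le1+O(\sigma)$. For small $\sigma$ this contradicts (3). ∎

## 7 Open Problems

The exponent remains undetermined for two and three failures. Theorem 3 uses the lattice geometry behind the best known failure-free lower bounds, so an exact answer may require progress on that problem.

**Question 1.** Is Theorem 3, maximized over $d$, tight up to $n^{o(1)}$? Does Theorem 4 extend to three failures?

Corollary 1 concerns fixed $k$ and measures only space. The constants in Lemma 2.3 grow very quickly with $k$.

**Question 2.** Does Theorem 1 hold with dependence $2^{O(k)}$? Can the space bound of Corollary 1 be attained with polylogarithmic query time?
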